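# Kobayashi's theorem for Bakry–Émery curvature, and simple connectivity of all shrinking Kähler–Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esparza and Sun–Zhang proved that complete shrinking gradient Kähler–Ricci solitons are simply connected. We strengthen this in two ways, with no additional curvature or growth assumptions. First, the soliton equation can be replaced by the inequality $\mathrm{Ric}+\nabla^2f\ge\lambda g>0$, with $\nabla f$ real holomorphic. Second, for solitons the word "gradient" can be deleted: every complete shrinking Ricci soliton, Kähler or not, is gradient. An example shows that the first result fails without holomorphicity.

## 1. Introduction

Throughout, $M$ is connected and has no boundary. Consider a complete Riemannian manifold $(M,g)$ with a smooth vector field $X$ such that
$$\mathrm{Ric}+\tfrac12\mathcal L_Xg\ \ge\ \lambda g,\qquad \lambda>0. \tag{1}$$
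If equality holds, $(M,g,X)$ is a *shrinking Ricci soliton*. It is *gradient* if $X$ can be chosen of the form $\nabla f$.

### Known results

* Wylie [W] proved that (1) forces $\pi_1(M)$ to be finite.
* Kobayashi [Ko] proved that compact Kähler manifolds with positive Ricci curvature are simply connected.
* Esparza [E] and Sun–Zhang [SZ] proved that complete shrinking gradient Kähler–Ricci solitons are simply connected. Esparza uses the polarized Fano fibration structure of [SZ], while Sun–Zhang use Kähler reduction and birational geometry. Both rely on the properness of $f$, which Cao–Zhou [CZ] derived from the soliton *equation*.
* Hallgren–Zhang [HZ] extended simple connectivity to singular gradient Kähler–Ricci shrinkers arising as noncollapsed limits. We consider only smooth manifolds.
* A shrinking Ricci soliton is known to be gradient if it is compact (Perelman [P]), if it has bounded curvature (Naber [N]), or if $\mathrm{Ric}$ is bounded below and $X$ is a complete vector field (Cheng–Zhang [ChZ]).

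The recent preprints [R1, R2] remove curvature bounds from Perelman's pseudolocality theorem and related entropy estimates for complete Ricci flows. To generate such a flow from a soliton one needs $X$ to be complete, which we do not assume. We do not use these preprints.

### New results

**Main Theorem.** *A complete Kähler manifold satisfying (1) is simply connected in each of the following cases:*

1. *$X=\nabla f$ for a smooth function $f$, and $X$ is real holomorphic;*
2. *equality holds in (1), and $X$ is an arbitrary smooth vector field.*

Each case contains the theorem of Esparza and Sun–Zhang. The Main Theorem follows from the next two results.

**Theorem A.** *Let $(M,g,J)$ be a complete Kähler manifold of complex dimension $n$. Suppose that $\nabla f$ is real holomorphic and $\mathrm{Ric}+\nabla^2f\ge\lambda g$ with $\lambda>0$. Then:*

*(a) $f$ is bounded below and proper. More precisely, for every $a>0$,*
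$$\lambda\,\big(\operatorname{diam}\{f<\inf f+a\}\big)^2\le 20\pi^2(3n+2+2a),$$
*where distances are measured in $M$.*

*(b) The minimum set $F$ of $f$ is a compact connected complex manifold with no nonzero holomorphic $q$-forms for $q\ge1$.*

*(c) $M$ is simply connected.*

**Theorem B.** *Let $(M,g)$ be a complete Riemannian manifold with $\mathrm{Ric}+\frac12\mathcal L_Xg=\lambda g$ for some $\lambda>0$ and some smooth vector field $X$. Then $\mathrm{Ric}+\nabla^2f=\lambda g$ for some smooth function $f$.*

Case 1 of the Main Theorem is Theorem A(c). In case 2, take $f$ from Theorem B. Then $\nabla^2f=\lambda g-\mathrm{Ric}$ is $J$-invariant, which is equivalent to $\nabla f$ being real holomorphic. So Theorem A applies.

Theorem A covers manifolds that are not quasi-projective and carry no shrinking Kähler–Ricci soliton (Example 6.1). Its holomorphicity hypothesis cannot be removed (Example 6.2). Its proof uses neither [E] nor [SZ]. We leave open the case of the inequality (1) with $X$ holomorphic but not gradient.

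**Conventions.** We rescale $g$ so that $\lambda=\frac12$. We write $N=\dim_{\mathbb R}M$, $\Delta=\operatorname{tr}\nabla^2$, and
$$Lv=\Delta v-Xv.$$
Integrals of functions on $M$ are taken with respect to the Riemannian volume.

## 2. An exhaustion function

Fix $o\in M$, and put $r=d(o,\cdot)$ and $\rho=\sqrt{1+r^2}$. Then $\rho$ is proper and $|\nabla\rho|\le1$. The following is the standard comparison argument; compare [W, WW].

**Lemma 2.1.** *If (1) holds, there is $C_0>0$ such that $L\rho\le C_0-\rho/2$ in the weak sense.*

*Proof.* Let $x$ lie outside the cut locus of $o$, with $r=r(x)\ge1$. Let $\gamma$ be the unit speed minimizing geodesic from $o$ to $x$. The second variation formula with $\psi(s)=\min(s,1)$ gives
$$\Delta r\le\int_0^r\big((N-1)\psi'^2-\psi^2\mathrm{Ric}(\dot\gamma,\dot\gamma)\big)\le C-\int_0^r\mathrm{Ric}(\dot\gamma,\dot\gamma),$$
where $C$ depends only on the unit ball about $o$. By (1), $\mathrm{Ric}(\dot\gamma,\dot\gamma)\ge\frac12-\frac d{ds}\langle X,\dot\gamma\rangle$. Hence $Lr\le C+|X(o)|-r/2$.

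Since $L\rho=\frac r\rho Lr+\rho^{-3}$, the claim holds almost everywhere on $\{r\ge1\}$. The function $\rho$ is locally semiconcave. So $L\rho$ is bounded above on $\{r\le1\}$, and the singular part of the measure $\Delta\rho$ is nonpositive. ∎

We will also use the following fact.

**(MP)** *If $v$ is locally Lipschitz, $Lv\le h$ weakly with $h$ continuous, and $v$ has a local minimum at $y$, then $h(y)\ge0$.*

Otherwise $Lv\le-c<0$ near $y$. The strong minimum principle [GT, Theorem 8.19] would then make $v$ constant near $y$, a contradiction.

## 3. Proof of Theorem A(a)

In Sections 3 and 4, $X=\nabla f$ is real holomorphic. Let $\phi_t$ be the local flow of $-X$; it consists of holomorphic maps. Put $\omega=g(J\cdot,\cdot)$ and $d^cv=-dv\circ J$, so that $\iota_X\omega=d^cf$. On the domain of the flow, define
$$\Psi_t(x)=\int_0^tf(\phi_sx)\,ds.$$
Cartan's formula gives $\phi_t^*\omega=\omega-dd^c\Psi_t$. Taking the trace,
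$$\Delta\Psi_t=n-\tfrac12|d\phi_t|^2, \tag{2}$$
where $|\cdot|$ is the real Hilbert–Schmidt norm. Also
$$X\Psi_t=f-f\circ\phi_t. \tag{3}$$

The next lemma replaces the soliton identities used in [CZ]. Its construction is a smooth form of Kiselman's partial Legendre transform [Ki].

**Lemma 3.1.** *For every $a\in\mathbb R$ and $k>0$ there is a smooth function $U\ge0$ on $M$, vanishing on $\{f\le a\}$, such that*
$$LU\le n\qquad\text{and}\qquad LU\le n+1+a-f+U/k .$$

*Proof.* Choose a smooth convex function $B$ on $\mathbb R$ with $B=0$ on $(-\infty,a]$ and $B'=k$ on $[a+1,\infty)$. Then $B\ge0$, $B'\ge0$ and $B(z)\ge k(z-a-1)$.

Fix $x$, and let $[0,T)$ be the maximal forward interval of existence of $\phi_tx$. The function
$$t\mapsto t-B'(f(\phi_tx))$$
has derivative $1+B''|X|^2\ge1$ and is nonpositive at $t=0$. We claim it is eventually positive. This is clear if $T=\infty$. If $T<\infty$, the trajectory has infinite length, because $g$ is complete. By Cauchy–Schwarz, $\int_0^T|X|^2dt=\infty$. Thus $f(\phi_tx)\to-\infty$, and the function tends to $T>0$.

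So the function has a unique zero $t(x)\ge0$, which is smooth in $x$ by the implicit function theorem. Put $z(x)=f(\phi_{t(x)}x)$, so that $t=B'(z)$, and define
$$U(x)=\Psi_{t(x)}(x)-t(x)z(x)+B(z(x)).$$
If $f(x)\le a$, then $t(x)=0$ and $U(x)=0$. Since $f$ decreases along the flow, $z\le f$ and $U\ge B(z)\ge0$. In particular,
$$z\le a+1+U/k. \tag{4}$$

The derivatives of $\Psi_t-tz+B(z)$ with respect to $t$ and $z$ vanish at $(t(x),z(x))$. Hence $dU=(d\Psi_t)|_{t=t(x)}$, and (3) gives $XU=f-z\ge0$.

Let $v=\nabla(f\circ\phi_t)|_{t=t(x)}$. Differentiating $t=B'(z)$ gives
$$\nabla t=\frac{B''v}{1+B''|X|^2},$$
where $B''$ is evaluated at $z$ and $X$ at $\phi_tx$. By (2),
$$\Delta U=\Delta\Psi_t+\langle v,\nabla t\rangle=n-\tfrac12|d\phi_t|^2+\frac{B''|v|^2}{1+B''|X|^2}.$$
The map $d\phi_t$ is complex linear, so its real singular values occur in pairs. Therefore $|v|^2\le\frac12|d\phi_t|^2|X|^2$, and $\Delta U\le n$.

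Thus $LU\le n-(f-z)$. Both claims follow, using $z\le f$ and (4). ∎

### The lower bound for $f$

Let $x\in M$. Apply Lemma 3.1 with $a=f(x)$ and $k=\rho(x)$. The function $U+\rho$ attains its minimum at some point $y$, and $U(y)\le U(x)+\rho(x)=k$. By (MP) and Lemma 2.1,
$$0\le LU(y)+C_0-\rho(y)/2 .$$
The first inequality of Lemma 3.1 shows that $y$ lies in the compact set $K=\{\rho\le2(n+C_0)\}$. The second gives
$$f(x)\ge f(y)-n-2-C_0\ge\min_Kf-n-2-C_0 .$$
The set $K$ does not depend on $x$, so $f$ is bounded below. From now on we normalize $\inf f=0$.

### The diameter bound

We run Myers' argument for an action with a potential, as in Li–Yau [LY]. Let $x,y\in\{f<a\}$, and take $U$ from Lemma 3.1 with $k=2$. Put
$$\psi(s)=\sin s,\qquad P(s)=2/\sin^2s .$$
Minimize
$$\int_0^\pi\Big(\tfrac12|\dot\gamma|^2+P(s)U(\gamma(s))\Big)ds$$
over $H^1$ curves from $x$ to $y$. Every such curve has finite action, since $U$ vanishes near $x$ and $y$. A minimizer $\gamma$ exists by completeness, Arzelà–Ascoli and lower semicontinuity. It solves $\nabla_{\dot\gamma}\dot\gamma=P\nabla U$ and is a geodesic near both ends. So it is smooth on $[0,\pi]$.

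The function $E=\frac12|\dot\gamma|^2-PU$ satisfies
$$E'=-P'U=2PU\cot s. \tag{5}$$
Thus $E$ is nondecreasing on $(0,\pi/2]$ and nonincreasing on $[\pi/2,\pi)$. It is nonnegative near both ends, hence everywhere. This means that
$$U(\gamma)\le\tfrac14\psi^2|\dot\gamma|^2. \tag{6}$$

Sum the second variation over the fields $\psi e_i$, where $e_1,\dots,e_{2n}$ is a parallel orthonormal frame along $\gamma$:
$$0\le\int_0^\pi\Big(2n\psi'^2-\psi^2\mathrm{Ric}(\dot\gamma,\dot\gamma)+\psi^2P\,\Delta U\Big).$$
The curvature hypothesis and the equation for $\gamma$ give
$$-\mathrm{Ric}(\dot\gamma,\dot\gamma)\le-\tfrac12|\dot\gamma|^2+(f\circ\gamma)''-P\,XU .$$
Put $Q=\int_0^\pi\psi^2|\dot\gamma|^2$. Integrate by parts twice, and use $\psi^2P=2$, $(\psi^2)''\le2$ and $f\ge0$. This gives the first inequality below, and Lemma 3.1 with (6) gives the second:
$$\tfrac12Q\le n\pi+\int_0^\pi(2f+2LU)\le n\pi+2\pi(n+1+a)+\tfrac14Q .$$
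Hence $Q\le4\pi(3n+2+2a)$.

It remains to remove the weight $\psi^2$. On $[\pi/4,3\pi/4]$ we have $\psi^2\ge\frac12$, so the integral of $|\dot\gamma|^2$ over this interval is at most $2Q$. By monotonicity of $E$,
$$E(\pi/4)\le\frac4\pi\int_{\pi/4}^{\pi/2}\tfrac12|\dot\gamma|^2\le\frac4\pi Q .$$
On $(0,\pi/4]$, (5) gives $|\dot\gamma|^2=2E+2PU\le2E+E'$. Therefore
$$\int_0^{\pi/4}|\dot\gamma|^2\le\Big(\frac\pi2+1\Big)E(\pi/4)\le4Q .$$
The interval $[3\pi/4,\pi]$ is symmetric. Altogether,
$$d(x,y)^2\le\pi\int_0^\pi|\dot\gamma|^2\le10\pi Q\le40\pi^2(3n+2+2a).$$
This is (a) for $\lambda=\frac12$. ∎

## 4. Proof of Theorem A(b) and (c)

By (a), the set $F=f^{-1}(0)$ is nonempty and compact, and $\phi_t$ is defined on $M$ for all $t\ge0$.

### Step 1. A holomorphic retraction onto $F$

The field $\xi=JX$ is Killing, commutes with $X$, and satisfies $\iota_\xi\omega=-df$. The components of the zero set of a Killing field are submanifolds with tangent space $\ker\nabla\xi$. Here this space equals $\ker\nabla^2f$ and is $J$-invariant. So $F$ is a finite disjoint union of compact complex submanifolds, and $\nabla^2f$ is positive definite normal to $F$.

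Since $f$ is proper, there are $\delta,c,C>0$ with $cf\le|X|^2\le Cf$ on $\{f<\delta\}$. On this set $f\circ\phi_t$ and $|X|\circ\phi_t$ decay exponentially and uniformly. Hence, on the open set
$$W=\bigcup_{t\ge0}\phi_t^{-1}\{f<\delta\},$$
the maps $\phi_t$ converge locally uniformly to a map $\phi_\infty:W\to F$. Since the $\phi_t$ are holomorphic, so is $\phi_\infty$, and the derivatives converge too. Clearly $\phi_\infty|_F=\mathrm{id}$ and $\phi_\infty\circ\phi_t=\phi_\infty$.

### Step 2. The complement of $W$ is removable

**Claim.** *$M\setminus W$ has measure zero, and every holomorphic form on $W$ that lies in $L^2_{\rm loc}(M)$ extends holomorphically to $M$.*

Put $v_t=\Psi_t/(\delta t)$. Then $0\le v_t\le f/\delta$, and $v_t\ge1$ on $M\setminus W$. By (2), $\Delta v_t\le n/(\delta t)$.

As $t\to\infty$, $v_t$ decreases to a function $v_\infty\ge0$. This function is superharmonic in the sense of distributions and vanishes on the nonempty open set $W$. By the strong minimum principle, $v_\infty=0$ almost everywhere. So $M\setminus W$ has measure zero.

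Let $0\le\eta\in C_c^\infty(M)$, and let $m$ be an upper bound for $f/\delta$ on its support. Integration by parts gives
$$\int\eta|\nabla v_t|^2=\int\eta(m-v_t)\Delta v_t-\int\big(mv_t-\tfrac12v_t^2\big)\Delta\eta .$$
The first term on the right is at most $\frac{mn}{\delta t}\int\eta$. The second tends to zero by dominated convergence. So $\nabla v_t\to0$ in $L^2_{\rm loc}$.

Let $\chi_t=\theta(v_t)$, where $\theta:\mathbb R\to[0,1]$ is smooth, $\theta(0)=1$, and $\theta=0$ on $[\frac12,\infty)$. Each $\chi_t$ vanishes near $M\setminus W$. For a form $\beta$ as in the claim, we have, in $L^1_{\rm loc}(M)$,
$$\chi_t\beta\to\beta,\qquad \bar\partial(\chi_t\beta)=\bar\partial\chi_t\wedge\beta\to0 .$$
So $\bar\partial\beta=0$ on $M$ in the sense of distributions, which proves the claim.

Apply the claim to the pullback under $\phi_\infty$ of the indicator function of a component of $F$. The extension is holomorphic on the connected manifold $M$ and takes only the values $0$ and $1$, so it is constant. Therefore **$F$ is connected**.

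### Step 3. A weighted $L^2$ bound

Let $\alpha$ be a holomorphic $q$-form on $F$ with $q\ge1$, and put $\beta=\phi_\infty^*\alpha$. We show that
$$\int_W|\beta|^2e^{-f}<\infty. \tag{7}$$
The argument is the invariance of the Duistermaat–Heckman measure [DH].

Fix $t>0$. For $s\in[0,\frac12]$ put
$$\omega_s=(1-s)\omega+s\phi_t^*\omega,\qquad f_s=(1-s)f+s\,f\circ\phi_t,\qquad\sigma=-\int_0^t\phi_\tau^*(\iota_X\omega)\,d\tau .$$
Since the flow preserves $\xi$ and $\omega(X,\xi)=|X|^2$, we have
$$\iota_\xi\omega_s=-df_s,\qquad\partial_s\omega_s=d\sigma,\qquad\partial_sf_s=\sigma(\xi),\qquad f/2\le f_s\le f .$$
Contracting $\sigma\wedge\omega_s^n=0$ with $\xi$ gives $\sigma(\xi)\omega_s^n=n\,df_s\wedge\sigma\wedge\omega_s^{n-1}$. So for $G\in C_c^\infty(\mathbb R)$,
$$\partial_s\big(G(f_s)\omega_s^n\big)=d\big(nG(f_s)\,\sigma\wedge\omega_s^{n-1}\big).$$
These forms are supported in a fixed compact set, because $f_s\ge f/2$ and $f$ is proper. By Stokes' theorem, $\int G(f_s)\omega_s^n$ is independent of $s$. By monotone convergence the same holds for $G(x)=e^{-x}$. Expanding $\omega_{1/2}^n$ into nonnegative terms, we get
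$$2^{-n}\int e^{-f}(\phi_t^*\omega)^q\wedge\omega^{n-q}\le\int e^{-f_{1/2}}\omega_{1/2}^n=\int e^{-f}\omega^n .$$
The right side is finite: on a complete manifold, $\mathrm{Ric}+\nabla^2f\ge\lambda g>0$ implies $\int e^{-f}<\infty$ [WW, §4]. Letting $t\to\infty$, Fatou's lemma gives
$$\int_We^{-f}(\phi_\infty^*\omega)^q\wedge\omega^{n-q}<\infty .$$

Let $s_1,\dots,s_n$ be the complex singular values of $d\phi_\infty$ at a point. The ratio $(\phi_\infty^*\omega)^q\wedge\omega^{n-q}/\omega^n$ is a fixed positive multiple of $\sum_{|I|=q}\prod_{i\in I}s_i^2$. Since $\alpha$ is bounded, $|\beta|^2$ is at most a constant times the same sum. This proves (7).

### Step 4. Vanishing

By Step 2, $\beta$ extends holomorphically to $M$. Since $\phi_\infty\circ\phi_t=\phi_\infty$, we have $\mathcal L_X\beta=0$.

Let symmetric 2-tensors act on forms as derivations. The Bochner formula for a holomorphic $q$-form on a Kähler manifold is
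$$\tfrac12\Delta|\beta|^2=|\nabla\beta|^2+\langle\mathrm{Ric}\cdot\beta,\beta\rangle .$$
Also $\nabla_X\beta=\mathcal L_X\beta-\nabla^2f\cdot\beta=-\nabla^2f\cdot\beta$. Hence
$$\tfrac12L|\beta|^2=|\nabla\beta|^2+\langle(\mathrm{Ric}+\nabla^2f)\cdot\beta,\beta\rangle\ge|\nabla\beta|^2+\tfrac q2|\beta|^2 .$$
Multiply by $\eta^2e^{-f}$, with $\eta$ Lipschitz and compactly supported. Integration by parts and Cauchy–Schwarz give
$$\frac q2\int\eta^2|\beta|^2e^{-f}\le\int|\nabla\eta|^2|\beta|^2e^{-f}.$$
By completeness we may let $\eta\to1$ with $\sup|\nabla\eta|\to0$. Then (7) gives $\beta=0$, so $\alpha=\beta|_F=0$. This proves (b).

### Step 5. Simple connectivity

We finish with the Euler characteristic argument of [Ko] and [E], applied to $F$. By (b) and Hodge symmetry, $\chi(F,\mathcal O_F)=1$.

Let $p:\tilde M\to M$ be the universal cover. With the pulled-back data, $\tilde M$ satisfies the hypotheses of Theorem A, and its minimum set is $\tilde F=p^{-1}(F)$. By (b), $\tilde F$ is compact and connected, with $\chi(\tilde F,\mathcal O_{\tilde F})=1$.

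The map $\tilde F\to F$ is an unramified cover of degree $|\pi_1(M)|$, which is therefore finite. By Hirzebruch–Riemann–Roch,
$$1=\chi(\tilde F,\mathcal O_{\tilde F})=|\pi_1(M)|\,\chi(F,\mathcal O_F)=|\pi_1(M)| .$$
This proves (c). ∎

## 5. Proof of Theorem B

Now $(M,g)$ is Riemannian and $\mathrm{Ric}+\frac12\mathcal L_Xg=\frac12g$.

In the compact case, Perelman [P] obtains $f$ by minimizing his entropy. Here the entropy is not known in advance to be bounded below, and $X$ is uncontrolled at infinity. We therefore truncate the logarithm in the entropy and add a confining potential. The point is that both resulting errors can be bounded above independently of the size of $X$ at infinity.

For $A\ge4$, let $\Omega=\{\rho<A\}$, a relatively compact open metric ball. On $\Omega$ put $b=(1-\rho/A)^{-1}\ge1$. By Lemma 2.1, with $C_1=2C_0+2$,
$$|\nabla b|\le b^2/A,\qquad L(b^2)\le C_1b^4/A\quad\text{weakly}. \tag{8}$$

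### Step 1. The scalar curvature $R$ is nonnegative

This is well known (compare [Z]); we include the short proof. Applying the linearization of scalar curvature to both sides of $-2\mathrm{Ric}=\mathcal L_Xg-g$ gives
$$LR=R-2|\mathrm{Ric}|^2\le R-\tfrac2NR^2 .$$
Put $\delta=NC_1/(2A)$. At a negative minimum of $R+\delta b^2$ on $\Omega$, (MP) would give
$$0\le R-\tfrac2NR^2+\delta C_1b^4/A<\big(-\tfrac2N\delta^2+\delta C_1/A\big)b^4=0 .$$
So $R\ge-\delta b^2$ on $\Omega$. Letting $A\to\infty$ gives $R\ge0$. Tracing the soliton equation, we get
$$\operatorname{div}X=N/2-R\le N/2. \tag{9}$$

### Step 2. A truncated entropy

Fix $\varepsilon\in(0,1]$ and $k\ge1$. Put $V=\varepsilon\rho+b^2$, and for $s\ge0$ define
$$\ell(s)=\max\{-k,\min\{\log s,k\}\},\qquad\Phi(s)=\int_0^s\ell,\qquad G_k(s)=\min(s,e^{-k})+(s-e^k)_+ .$$
Then $-1\le\Phi(s)\le s\ell(s)\le ks$. The function $G_k$ is nondecreasing and 1-Lipschitz, with $0\le G_k(s)\le s$. Moreover $G_k'=1-s\ell'$ for $s\ne e^{\pm k}$.

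Minimize
$$\mathcal E(u)=\int_\Omega\Big(4|\nabla u|^2+(R+V)u^2-\Phi(u^2)\Big)$$
over $u\in H_0^1(\Omega)$ with $bu\in L^2$ and $\int u^2=1$. We have $\mathcal E\ge-k$, and a minimizer $u\ge0$ exists by Rellich's theorem. It satisfies
$$-4\Delta u+(R+V)u=(\mu+\ell(u^2))u \tag{10}$$
for some constant $\mu$.

Since $\ell$ is bounded and $\Omega$ is connected, elliptic regularity and the strong maximum principle give $u\in C^1(\Omega)$ and $u>0$. As $V$ and $\ell$ are locally Lipschitz, $u\in W^{3,p}_{\rm loc}(\Omega)$ for all finite $p$.

Testing (10) with $u$ and using $\Phi(s)\le s\ell(s)$ gives $\mu\le\mathcal E(u)$. Comparison with one fixed function supported in $\{\rho<2\}$, where $V\le6$, gives $\mathcal E(u)\le C_2$. Here $C_2>0$ is independent of $\varepsilon,k,A$. Put $\Lambda=C_2+k$.

Next test (10) with $\zeta^2u$, where $\zeta=\min(b,j)$:
$$\int\Big(4|\nabla(\zeta u)|^2+b^2\zeta^2u^2\Big)\le\int\big(\Lambda\zeta^2+4|\nabla\zeta|^2\big)u^2 .$$
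By (8), $4|\nabla\zeta|^2\le\frac14b^2\zeta^2$. Also $\Lambda\zeta^2\le\Lambda b\zeta\le\frac14b^2\zeta^2+\Lambda^2$. Absorbing these terms and letting $j\to\infty$, we obtain
$$\int b^4u^2\le2\Lambda^2,\qquad\int b^2|\nabla u|^2<\infty. \tag{11}$$

### Step 3. The main estimate

On $\Omega$ put
$$f=-\log u^2,\qquad Y=\nabla f-X,\qquad S=\mathrm{Ric}+\nabla^2f-\tfrac12g=\tfrac12\mathcal L_Yg,\qquad G=G_k(u^2).$$
We claim that
$$\int u^2|S|^2+\frac\varepsilon2\int\rho u^2\le C_0\varepsilon+\frac{2C_1\Lambda^2}A+\frac N2\int G \tag{12}$$
and
$$4\int|\nabla u|^2\le\frac N2+\Big(N\int u^2|S|^2\Big)^{1/2}. \tag{13}$$

The contracted Bianchi identity gives Perelman's identity
$$2\operatorname{div}(e^{-f}S)=e^{-f}\nabla w,\qquad w=R+2\Delta f-|\nabla f|^2+f .$$
It holds almost everywhere, since $f\in W^{3,p}_{\rm loc}$. By (10), $w=\mu-V+\ell(u^2)-\log u^2$. Therefore
$$-2\operatorname{div}(u^2S)=u^2\nabla V+\nabla G .$$
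Pair this with $\eta^2Y$, where $\eta=\min\{1,(2-b/j)_+\}$ has compact support in $\Omega$. Integrating by parts,
$$2\int\eta^2u^2|S|^2+4\int\eta u^2S(\nabla\eta,Y)=\int\eta^2u^2\langle\nabla V,Y\rangle+\int\eta^2\langle\nabla G,Y\rangle. \tag{14}$$

To control the cutoff errors, note that
$$|\nabla\eta|\le b\,\mathbf 1_{\{b\ge j\}},\qquad|\nabla V|\le2b^3,\qquad G\le u^2,\qquad u|Y|\le2|\nabla u|+u\sup_\Omega|X| .$$
Each term written $o(1)$ below is therefore bounded by $C\int_{\{b\ge j\}}(b^4u^2+b^2|\nabla u|^2)$, with $C$ independent of $j$. By (11), it tends to zero as $j\to\infty$.

The left side of (14) is at least
$$\int\eta^2u^2|S|^2-4\int|\nabla\eta|^2u^2|Y|^2=\int\eta^2u^2|S|^2-o(1).$$

For the first term on the right, use $u^2Y=-\nabla u^2-u^2X$. Then apply the weak inequalities of Lemma 2.1 and (8) with test function $\eta^2u^2$:
$$\begin{aligned}\int\eta^2u^2\langle\nabla V,Y\rangle&=-\int\langle\nabla V,\nabla(\eta^2u^2)\rangle-\int\eta^2u^2\,XV+o(1)\\&\le\int\eta^2u^2\Big(\varepsilon C_0-\frac{\varepsilon\rho}2+\frac{C_1b^4}A\Big)+o(1).\end{aligned}$$

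For the second term, $\langle\nabla G,\nabla f\rangle=-G_k'(u^2)\,u^2|\nabla f|^2\le0$. So by (9),
$$\int\eta^2\langle\nabla G,Y\rangle\le-\int\eta^2\,XG=\int\eta^2G\operatorname{div}X+o(1)\le\frac N2\int G+o(1).$$
Letting $j\to\infty$ and using (11) proves (12).

Finally, integration by parts gives
$$\int\eta^2u^2\operatorname{tr}S=\int\eta^2\Big(Ru^2+4|\nabla u|^2-\frac N2u^2\Big)+o(1).$$
Since $R\ge0$, Cauchy–Schwarz yields (13).

### Step 4. Removing the truncation

Keep $\varepsilon$ fixed. For each integer $k\ge1$ choose $A\ge\max(4,1/\varepsilon)$ so large that $2C_1\Lambda^2/A\le\varepsilon$. Let $u_k$ be a corresponding minimizer, extended by zero to $M$.

Since $\int G\le1$, (12) and (13) bound $\int|\nabla u_k|^2$ and $\int\rho u_k^2$ independently of $k$. As $\rho$ is proper, a subsequence converges in $L^2(M)$ to some $v$. Along it,
$$\int G_k(u_k^2)\le\|u_k^2-v^2\|_{L^1}+\int G_k(v^2)\longrightarrow0$$
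by dominated convergence. So we may choose $k=k(\varepsilon)$ with $\frac N2\int G_k(u_k^2)\le\varepsilon$. Call this minimizer $u_\varepsilon$. By (12),
$$\int u_\varepsilon^2|S_\varepsilon|^2\le(C_0+2)\varepsilon,\qquad\int\rho u_\varepsilon^2\le2(C_0+2). \tag{15}$$

### Step 5. The limit $\varepsilon\to0$

By (13) and (15), along a sequence $\varepsilon\to0$ we have $u_\varepsilon\to u$ in $L^2(M)$, with $u\ge0$ and $\int u^2=1$. Each compact set eventually lies in the domains $\Omega$, and the potentials $V$ are then uniformly bounded on it. For every $\theta\in(0,1)$,
$$|u_\varepsilon\ell(u_\varepsilon^2)|\le|u_\varepsilon\log u_\varepsilon^2|\le C_\theta(1+u_\varepsilon^{1+\theta}).$$

Testing (10) against a fixed $\eta\in C_c^\infty(M)$ with $\int\eta u>0$ shows that the constants $\mu_\varepsilon$ stay bounded. So on each compact set, $|\Delta u_\varepsilon|\le C(1+u_\varepsilon^{1+\theta})$. Take $\theta<4/N$. The usual subcritical bootstrap, starting from $L^2$, bounds $u_\varepsilon$ in $W^{2,p}_{\rm loc}$ for every finite $p$. Thus $u_\varepsilon\to u$ in $C^1_{\rm loc}$.

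On the nonempty open set $\{u>0\}$ put $f=-\log u^2$. There $f_\varepsilon\to f$ locally uniformly, and $S_\varepsilon\to0$ in $L^2_{\rm loc}$ by (15). Hence
$$\nabla^2f=\tfrac12g-\mathrm{Ric}\qquad\text{on }\{u>0\}$$
in the sense of distributions, and $f$ is smooth there.

Suppose that $u$ vanishes somewhere. Then there is a geodesic $\gamma:[0,T]\to M$ with $u(\gamma(s))>0$ for $s<T$ and $u(\gamma(T))=0$. So $f(\gamma(s))\to+\infty$ as $s\to T$. But $(f\circ\gamma)''=(\frac12g-\mathrm{Ric})(\dot\gamma,\dot\gamma)$ is bounded on $[0,T)$, a contradiction. So $u>0$ on $M$, which proves Theorem B. ∎

## 6. Examples

**Example 6.1 (Theorem A applies beyond solitons).** On the unit ball of $\mathbb C^n$, let $\varphi=-\log(1-|z|^2)$ and $\omega=dd^c\varphi$. This is a complete Kähler–Einstein metric with negative Einstein constant. The Euler vector field is the gradient of $h=2(e^\varphi-1)$. Since $dd^ch\ge2\omega$ and $\nabla^2h$ is $J$-invariant, $\nabla^2h\ge g$.

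So $f=Kh$ satisfies the hypotheses of Theorem A for large $K$, although $\nabla f$ is incomplete. The ball is not quasi-projective, so by [SZ, Theorem 1.1] and Theorem B it carries no complete shrinking Kähler–Ricci soliton.

**Example 6.2 (holomorphicity is necessary).** *There is a complete Kähler surface with $\mathrm{Ric}+\nabla^2f\ge\lambda g>0$ and fundamental group $\mathbb Z/2$.*

We use Stenzel's ansatz [S] on $Z=\{z\in\mathbb C^3:z_1^2+z_2^2+z_3^2=1\}\cong TS^2$. Write $|z|^2=\cosh2s$ with $s\ge0$. Smooth even functions of $s$ are smooth on $Z$. The level sets of $s$ are the $SO(3)$-orbits of the points $z_s=(\cosh s,\,i\sinh s,\,0)$. At $z_s$, for $s>0$, take the real frame
$$v_0=\partial_sz_s,\qquad v_1=Jv_0,\qquad v_2=(0,0,\cosh s),\qquad v_3=(0,0,i\sinh s).$$
The last three vectors are the values of three fixed infinitesimal rotations. For even $P$, the symmetric tensor associated with $dd^cP(s)$ is diagonal in this frame, with entries
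$$P'',\qquad P'',\qquad P'\coth s,\qquad P'\tanh s .$$
At $s=0$ it is $P''(0)$ times the Euclidean metric.

Take $P'=s+s^3/12$. This defines a Kähler metric. The distance to $\{s=0\}$ is $\varrho=\int_0^s\sqrt{P''}$, which is proper, so the metric is complete. The last three entries have positive derivative for $s>0$. Hence $\nabla^2\varrho$ is positive definite tangent to the orbits with $s>0$.

Comparing the volume form with the invariant holomorphic 2-form $\det(z,\cdot,\cdot)$ shows that the Ricci form is $\frac12dd^cK$, where
$$K=\log\frac{\sinh2s}{P'P''}=\log2+\frac{s^2}3+O(s^4).$$
So $\mathrm{Ric}\ge\lambda g$ on $\{\varrho\le2\delta\}$ for some $\lambda,\delta>0$.

Let $f=h(\varrho)$, where $h$ is smooth, $h=0$ on $[0,\delta]$, and $h',h''\ge0$. Then $\nabla^2f=h''d\varrho^2+h'\nabla^2\varrho\ge0$. The orbits are compact, so choosing $h'$ and $h''$ pointwise large enough on $[2\delta,\infty)$ gives $\mathrm{Ric}+\nabla^2f\ge\lambda g$ everywhere.

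The free holomorphic involution $z\mapsto-z$ preserves $g$ and $f$. Since $Z$ is simply connected, the quotient has fundamental group $\mathbb Z/2$. ∎
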